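\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\CBP}{\mathsf{CBP}}
\newcommand{\Ell}{\mathsf{L}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cccc}{\mathfrak{c}}
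\newcommand{\re}{{\upharpoonright}}

\begin{document}

\title[The second projective level]{The Miller and Cantor-Bendixson properties at the second projective level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Only separable metrizable spaces are considered. Each of the following properties of a space implies the next.
\begin{enumerate}
\item Being Polish.
\item The Miller property.
\item The Cantor-Bendixson property.
\item Being completely Baire.
\end{enumerate}
Assuming $\VL$, Medini and Zdomskyy found $\bD^1_2$ counterexamples to $(2)\leftarrow(3)$ and $(3)\leftarrow(4)$. We determine exactly when such counterexamples exist. There is one to $(2)\leftarrow(3)$ if and only if the reals of some $\Ell[a]$ are dominating, and the same holds for $\bS^1_2$ and $\bP^1_2$. There is one to $(3)\leftarrow(4)$ if and only if some $\Ell[a]$ contains all reals, and the same holds for $\bS^1_2$. The remaining case is different: a $\bP^1_2$ counterexample to $(3)\leftarrow(4)$ exists in the random model but not in the Sacks model, and its existence is not equivalent to any $\Sigma^1_4$ or $\Pi^1_4$ sentence, so it has no Solovay-type characterization. In particular, both questions of Medini and Zdomskyy have a positive answer, with the continuum as large as desired.
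\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a separable metrizable topological space. A non-empty space without isolated points is called \emph{crowded}, and a space without crowded subspaces is called \emph{scattered}. A \emph{Cantor set} is a homeomorphic copy of $2^\omega$, and a space that contains none is \emph{totally imperfect}. For a projective pointclass $\bG$, a \emph{$\bG$ space} is a space homeomorphic to a $\bG$ subset of a Polish space. The choice of the embedding does not matter (see Proposition 4.2 in \cite{mz}). This article is about the following three properties, the first two of which come from \cite{kmz}.

\begin{definition}[Kunen, Medini, Zdomskyy]
The \emph{Miller property} ($\MP$) holds for $X$ when each countable crowded subset of $X$ has a crowded subset whose closure in $X$ is compact.
\end{definition}

\begin{definition}[Kunen, Medini, Zdomskyy]
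The \emph{Cantor-Bendixson property} ($\CBP$) holds for $X$ when all totally imperfect closed subspaces of $X$ are scattered.
\end{definition}

\begin{definition}
We call $X$ \emph{completely Baire} ($\CB$) when all of its closed subspaces are Baire.
\end{definition}

By a theorem of Hurewicz, a space is $\CB$ if and only if it has no closed countable crowded subspace (see Corollary 1.9.13 in \cite{vanmill}). Medini and Zdomskyy \cite{mz} proved that
$$
\text{Polish}\rightarrow\MP\rightarrow\CBP\rightarrow\CB,
$$
and that no arrow can be reversed. Their main result on definable spaces (Theorem 5.1 in \cite{mz}) says that all arrows reverse for $\bP^1_1$ spaces and the last two reverse for $\bS^1_1$ spaces, while there can consistently be a $\bS^1_1$ counterexample to the converse of the first arrow and $\bD^1_2$ counterexamples to the converses of the other two.

For the first arrow, the exact hypothesis is now known. Building on work of Tall, Todorcevic and Tokg\"oz \cite{ttt}, Tall and Zdomskyy showed that an analytic non-Polish $\CB$ set of reals exists if and only if $\omega_1^{\Ell[a]}=\omega_1$ for some real $a$ (Theorem 2.8 in \cite{tz}). For the other two arrows, the $\bD^1_2$ counterexamples of \cite{mz} require $\VL$. Under $\neg\CH$, that article reaches only $\bD^1_3$, in forcing extensions where $\cccc=\omega_2$. It asks whether $\neg\CH$ is compatible with a $\bS^1_2$ or $\bP^1_2$ space that has the $\CBP$ but not the $\MP$ (Question 9.4), and with a $\bP^1_2$ space that is $\CB$ but does not have the $\CBP$ (Question 9.5).

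We will answer both questions, and replace $\VL$ by necessary and sufficient conditions. These are Solovay-type characterizations in the sense of Brendle and L\"owe \cite{brendlelowe}: they say that all spaces of a given complexity are well-behaved exactly when the universe transcends every $\Ell[a]$ in a specified way. Two arrows and three pointclasses give six cases. We obtain such a characterization in five of them, and we prove that there is none in the sixth.

The results are stated in Section 2. Section 3 collects what we need about $\Ell[a]$. In Section 4 we separate the $\MP$ from the $\CBP$, and in Section 5 we find obstructions to separating the $\CBP$ from $\CB$. Section 6 prepares the $\bP^1_2$ counterexample, which is constructed in Section 7. Section 8 shows that the sixth case has no Solovay-type characterization.

\section{Spaces at the second projective level}

We will say that $\Ell[a]$ is \emph{dominating} if every member of $\omega^\omega$ is eventually dominated by a member of $\omega^\omega\cap\Ell[a]$. The \emph{Sacks model over $\Ell[a]$} is the extension of $\Ell[a]$ by the countable support iteration $\SSS_{\omega_2}$ of Sacks forcing of length $\omega_2^{\Ell[a]}$. The \emph{random models over $\Ell[a]$} are its extensions by the measure algebras of the spaces $2^\kappa$, for $\kappa$ uncountable in $\Ell[a]$.

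\begin{theorem}\label{main}
Let $\bG$ be one of $\bD^1_2$, $\bS^1_2$, $\bP^1_2$.
\begin{enumerate}
\item There exists a $\bG$ space that has the $\CBP$ but not the $\MP$ if and only if $\Ell[a]$ is dominating for some real $a$.
\item Assume that $\bG\neq\bP^1_2$. There exists a $\bG$ space that is $\CB$ but does not have the $\CBP$ if and only if $\omega^\omega\subseteq\Ell[a]$ for some real $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no $\Ell[a]$ is dominating, then all $\bS^1_2$ and all $\bP^1_2$ spaces that are $\CB$ have the $\MP$, by Corollary 9.7 in \cite{mz}. The other half of (1) is Proposition \ref{cbpnotmp}.

If $\omega^\omega\subseteq\Ell[a]$, then there is a $\bD^1_2$ Bernstein set (see Section 7 in \cite{brendlelowe}). Such a set is $\CB$ but does not have the $\CBP$, by Proposition 3.4 in \cite{mz}. The other half of (2) is Proposition \ref{sigma}.
\end{proof}

The case left out of Theorem \ref{main} concerns the following statement.
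\begin{equation}\tag{$\star$}
\text{There exists a $\bP^1_2$ space that is $\CB$ but does not have the $\CBP$.}
\end{equation}
The natural guess is that $(\star)$ is equivalent to one of the two conditions above, or to another condition of the same kind. This turns out to be false.

\begin{theorem}\label{mainpi}
The statement $(\star)$ has the following properties.
\begin{enumerate}
\item It follows from $\exists a\,(\omega^\omega\subseteq\Ell[a])$, and it implies that some $\Ell[a]$ is dominating.
\item It holds in every random model over $\Ell[a]$.
\item It fails in the Sacks model over $\Ell[a]$.
\item It can be expressed by a $\Sigma^1_5$ sentence. If $\ZFC$ is consistent, then $(\star)$ is not equivalent in $\ZFC$ to any $\Sigma^1_4$ or $\Pi^1_4$ sentence.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) follows from Theorem \ref{main} and Corollary 9.7 in \cite{mz}. Items (2), (3) and (4) are given by Propositions \ref{random}, \ref{sacks} and \ref{nochar} respectively.
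\end{proof}

Since $\Ell[a]$ is dominating in its random and Sacks extensions, neither implication in (1) can be reversed. The next corollary answers Questions 9.4 and 9.5 from \cite{mz}.

\begin{corollary}
In $\Ell$, let $\kappa\geq\omega_2$ be a cardinal of uncountable cofinality. After adding $\kappa$ random reals to $\Ell$, we have $\cccc=\kappa$, there is a $\bD^1_2$ space that has the $\CBP$ but not the $\MP$, and there is a $\bP^1_2$ space that is $\CB$ but does not have the $\CBP$.
\end{corollary}

Both complexities are optimal. Neither space can be $\bS^1_1$ or $\bP^1_1$ by Theorem 5.1 in \cite{mz}, and the second cannot be $\bS^1_2$ by Theorem \ref{main}.

\section{Preliminaries about $\Ell[a]$}

We identify subsets of $\omega$ with their characteristic functions, so that $2^\omega$ is the union of $\Fin=[\omega]^{<\omega}$ and the Polish space $[\omega]^\omega$. Closure in $2^\omega$ is denoted by $\cl$. ``For almost all $n$'' means for all but finitely many $n\in\omega$, and ``for all large $\alpha$'' means for all $\alpha$ in some final segment of $\omega_1$.

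Fix a real $a$ such that $\Ell[a]$ is dominating. Then $\Ell[a]$ has uncountably many reals, so $\omega_1^{\Ell[a]}=\omega_1$. Let $<_a$ be the canonical well-order of $\Ell[a]$. We will say that a function with domain $\omega_1$ is \emph{$a$-definable} if its graph is $\Sigma_1$ over $\HC$ with parameter $a$, where $\HC$ is the set of hereditarily countable sets. The function $\alpha\mapsto\Ell_\alpha[a]$ is an example. The following two facts are standard (see Chapters 13 and 25 in \cite{jech}, in particular Lemma 25.25).

\begin{itemize}
\item[(D1)] Suppose that a recursion of length $\omega_1$ selects, at stage $\alpha$, the $<_a$-least real of $\Ell[a]$ that satisfies a fixed $\Delta_1$ condition. The condition may refer to the sequence of earlier choices and to finitely many given $a$-definable functions. Then the resulting function is $a$-definable.
\item[(D2)] If $\alpha\mapsto y_\alpha$ is an $a$-definable sequence of reals and $A,B$ are arithmetical relations, then the following set is $\Sigma^1_2(a)$:
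$$
\{x:\exists\alpha<\omega_1\,(A(x,y_\alpha)\wedge\forall\beta<\alpha\,B(x,y_\beta))\}.
$$
\end{itemize}
The recursions that we use are absolute, and they can be carried out inside $\Ell[a]$, where each stage is countable.

A \emph{partition} is a strictly increasing $f\in\omega^\omega$ with $f(0)=0$. Its \emph{intervals} are the sets $I^f_n=[f(n),f(n+1))$. We will say that $f$ \emph{outruns} $g\in\omega^\omega$ if $f(n+1)\geq g(f(n))$ for almost all $n$. In this case $f$ also outruns every function that is eventually dominated by $g$. It follows that any countably many functions are outrun by a single partition.

\begin{lemma}\label{scale}
Assume that $\Ell[a]$ is dominating. Then there is an $a$-definable sequence $\langle f_\alpha:\alpha<\omega_1\rangle\in\Ell[a]$ of partitions with the following properties.
\begin{enumerate}
\item Each $g\in\omega^\omega$ is outrun by $f_\alpha$ for all large $\alpha$.
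\item If $\beta<\alpha$ then, for almost all $n$, the interval $I^{f_\alpha}_n$ contains three consecutive intervals of $f_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_\alpha$ be the $<_a$-least partition that outruns all members of $\omega^\omega\cap\Ell_\alpha[a]$ and all functions $m\mapsto f_\beta(m+3)$ for $\beta<\alpha$. This sequence is $a$-definable by (D1). Each $g\in\omega^\omega$ is eventually dominated by a member of some $\Ell_\beta[a]$ with $\beta<\omega_1$, which gives (1).

For (2), let $n$ be large and set $m=f_\alpha(n)$. Then $f_\alpha(n)\leq f_\beta(m)$ and $f_\beta(m+3)\leq f_\alpha(n+1)$. So $I^{f_\alpha}_n$ contains the intervals of $f_\beta$ with indices $m$, $m+1$ and $m+2$.
\end{proof}

\section{A counterexample from a dominating $\Ell[a]$}

In this section we assume that $\Ell[a]$ is dominating, and we fix partitions $f_\alpha$ as in Lemma \ref{scale}. The idea of cutting the reals into layers along a scale of $\Ell[a]$ is due to Brendle and L\"owe, who used it to obtain a $\bD^1_2$ set that is not Miller-measurable (Theorem 6.1 in \cite{brendlelowe}). To get the $\CBP$, we need in addition to control the trace of our set on each compact subset of $[\omega]^\omega$. We will arrange that all these traces are $\Gd$.

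For $\alpha<\omega_1$ and $i\in 2$, define
$$
E^i_\alpha=\{x\subseteq\omega: x\cap I^{f_\alpha}_{3j+i}\neq\varnothing\text{ and }x\cap I^{f_\alpha}_{3j+1-i}=\varnothing\text{ for almost all }j\}.
$$
Each $E^i_\alpha$ is an $\Fs$ subset of $2^\omega$ that consists of infinite sets. We will say that $x\subseteq\omega$ is \emph{$\alpha$-spread} if $x\cap I^{f_\alpha}_n\neq\varnothing$ for almost all $n$. No member of $E^i_\alpha$ is $\alpha$-spread.

\begin{lemma}\label{layers}
The following hold.
\begin{enumerate}
\item If $\beta<\alpha$, and $x$ is $\beta$-spread or belongs to $E^0_\beta\cup E^1_\beta$, then $x$ is $\alpha$-spread.
\item The sets $E^i_\alpha$, for $\alpha<\omega_1$ and $i\in 2$, are pairwise disjoint.
\item If $K\subseteq[\omega]^\omega$ is compact then, for all large $\alpha$, every member of $K$ is $\alpha$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the set $x$ meets at least one of any three consecutive intervals of $f_\beta$ with sufficiently large indices, so Lemma \ref{scale}(2) applies. Item (2) follows from (1) and the obvious equality $E^0_\alpha\cap E^1_\alpha=\varnothing$.

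For (3), the map $x\mapsto\min(x\setminus m)$ is continuous on $[\omega]^\omega$ for each $m$. So there is $g\in\omega^\omega$ such that $\min(x\setminus m)<g(m)$ for all $x\in K$ and $m\in\omega$. If $f_\alpha$ outruns $g$, then every $x\in K$ is $\alpha$-spread.
\end{proof}

\begin{lemma}\label{realize}
Let $Q\subseteq\Fin$ be crowded. Then, for all large $\alpha$, both $\cl(Q)\cap E^0_\alpha$ and $\cl(Q)\cap E^1_\alpha$ contain a Cantor set.
\end{lemma}

\begin{proof}
Given $m\in\omega$, only finitely many $s\in Q$ are subsets of $m$, and none of them is isolated in $Q$. So we can choose $g(m)>m$ such that for every $s\in Q$ with $s\subseteq m$ there is $t\in Q$ with
$$
t\cap m=s,\qquad t\neq s,\qquad t\subseteq g(m).
$$
Let $\alpha$ be such that $f=f_\alpha$ outruns $g$. Fix $n_0$ such that $f(n+1)\geq g(f(n))$ for all $n\geq n_0$, and such that some $s_{n_0}\in Q$ is a subset of $f(n_0)$.

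Given $A\subseteq\omega\setminus n_0$, we define $s_n\in Q$ with $s_n\subseteq f(n)$ by recursion on $n\geq n_0$. If $n\notin A$, let $s_{n+1}=s_n$. If $n\in A$, choose $s_{n+1}\in Q$ different from $s_n$ such that $s_{n+1}\cap f(n)=s_n$ and $s_{n+1}\subseteq f(n+1)$. The sets $s_n$ converge to their union $x_A$, so $x_A\in\cl(Q)$. Moreover, for $n\geq n_0$, the set $x_A$ meets $I^f_n$ if and only if $n\in A$.

Fix $i\in 2$. There are uncountably many $A$ that contain $3j+i$ and omit $3j+1-i$ for almost all $j$, because nothing is required of the numbers $3j+2$. Hence the Borel set $\cl(Q)\cap E^i_\alpha$ is uncountable, and so it contains a Cantor set.
\end{proof}

\begin{proposition}\label{cbpnotmp}
Assume that $\Ell[a]$ is dominating. Then
$$
X=2^\omega\setminus\bigcup_{\alpha<\omega_1}E^1_\alpha
$$
is a $\Delta^1_2(a)$ set that has the $\CBP$ but not the $\MP$.
\end{proposition}

\begin{proof}
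The complement of $X$ is $\Sigma^1_2(a)$ by (D2). We claim that $x\in X$ if and only if
$$
x\in\Fin\ \vee\ \exists\alpha<\omega_1\,(x\text{ is $\alpha$-spread}\wedge\forall\beta<\alpha\,(x\notin E^1_\beta)).
$$
The forward implication follows from Lemma \ref{layers}(3) applied to $\{x\}$. For the converse, notice that $\Fin\subseteq X$, and that an $\alpha$-spread set belongs to no $E^1_\gamma$ with $\gamma\geq\alpha$ by Lemma \ref{layers}(1). So $X$ is also $\Sigma^1_2(a)$.

The countable crowded set $\Fin$ witnesses the failure of the $\MP$. Indeed, if a crowded $Q\subseteq\Fin$ had compact closure in $X$, we would have $\cl(Q)\subseteq X$, contrary to Lemma \ref{realize}.

To prove the $\CBP$, let $C$ be a closed subspace of $X$ that is not scattered, and fix a countable crowded $R\subseteq C$. If $R\cap\Fin$ is dense in $R$, then it is crowded. Otherwise, some non-empty open subset of $R$ misses $\Fin$, and this subset is crowded. So we can assume that $R\subseteq\Fin$ or $R\subseteq[\omega]^\omega$.

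First assume that $R\subseteq\Fin$. By Lemma \ref{realize}, some $\cl(R)\cap E^0_\alpha$ contains a Cantor set. By Lemma \ref{layers}(2), this Cantor set is contained in $\cl(R)\cap X\subseteq C$.

Now assume that $R\subseteq[\omega]^\omega$. Polish spaces have the $\MP$ (Proposition 2.3 in \cite{mz}), so after shrinking $R$ we can assume that $K=\cl(R)$ is a subset of $[\omega]^\omega$. By Lemma \ref{layers}(3), only countably many of the $\Fs$ sets $E^1_\alpha$ meet $K$. Hence $K\cap X$ is a $\Gd$ subset of $K$. It is crowded, because $R$ is dense in it. Therefore $K\cap X\subseteq C$ is a crowded Polish space, and it contains a Cantor set.
\end{proof}

\section{Totally imperfect completely Baire spaces}

The next lemma is an effective version of the argument by which Medini and Zdomskyy showed that uncountable $\CB$ spaces have size $\cccc$ (Theorem 9.9 in \cite{mz}). In place of an almost disjoint family, it uses the familiar fact that a real can be recovered from any infinite set of its initial segments.

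\begin{lemma}\label{cofinal}
Let $\bG$ be a projective pointclass, and assume that some $\bG$ space is $\CB$ but does not have the $\CBP$. Then there is a totally imperfect $\CB$ set $Z\in\bG$ with $\Fin\subseteq Z\subseteq 2^\omega$. Furthermore, every real is computable from some member of $Z$.
\end{lemma}

\begin{proof}
The given space has a closed totally imperfect subspace that is not scattered. Let $C$ be the closure, in this subspace, of a crowded subset. Then $C$ is a crowded totally imperfect $\CB$ space, and we can view it as a $\bG$ subset of a separable complete metric space $W$. Since $C$ is crowded, we can choose points $q_s\in C$ and open sets $U_s\subseteq W$ for $s\in 2^{<\omega}$ such that the following conditions hold.
\begin{itemize}
\item $q_s\in U_s$ and $q_{s^\frown 0}=q_s$.
\item The diameter of $U_s$ is at most $2^{-|s|}$.
\item The closures of $U_{s^\frown 0}$ and $U_{s^\frown 1}$ are disjoint subsets of $U_s$.
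\end{itemize}
Letting $e(x)$ be the unique point of $\bigcap_nU_{x\re n}$ defines an embedding $e:2^\omega\longrightarrow W$ with $e[\Fin]\subseteq C$. The set $Z=e^{-1}[C]$ belongs to $\bG$ and contains $\Fin$. It is homeomorphic to a closed subspace of $C$, so it is totally imperfect and $\CB$.

Given a real $w$, let $z\subseteq\omega$ be the set of codes of the initial segments of $w$, under a fixed computable coding. The countable crowded set $[z]^{<\omega}\subseteq Z$ cannot be closed in $Z$. So $Z$ contains an infinite subset $x$ of $z$, and $x$ computes $w$.
\end{proof}

The following proposition gives the optimal form of Corollary 9.10 in \cite{mz}, where the hypothesis is $\neg\CH$.

\begin{proposition}\label{sigma}
Assume that no $\Ell[a]$ contains all reals. Then every $\bS^1_2$ space that is $\CB$ has the $\CBP$.
\end{proposition}

\begin{proof}
Suppose not. Let $Z$ be given by Lemma \ref{cofinal}, and fix $a$ such that $Z$ is $\Sigma^1_2(a)$. By the Mansfield-Solovay Theorem (Theorem 25.23 in \cite{jech}), a totally imperfect $\Sigma^1_2(a)$ set is contained in $\Ell[a]$. Every real is computable from a member of $Z$, so every real belongs to $\Ell[a]$.
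\end{proof}

In the Sacks model the same argument goes one level higher, thanks to the following special case of Theorem 1.4 in \cite{schilhan}.

\begin{theorem}[Schilhan]\label{schilhan}
In the Sacks model over $\Ell[a]$, for every real $b$, each totally imperfect $\Sigma^1_3(b)$ set of reals is contained in $\Ell[a][b]$.
\end{theorem}

\begin{proposition}\label{sacks}
In the Sacks model over $\Ell[a]$, every $\bS^1_3$ space that is $\CB$ has the $\CBP$. In particular, $(\star)$ fails in this model.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{cofinal} and Theorem \ref{schilhan}, all reals would belong to $\Ell[a][b]$ for some real $b$. This is impossible, because $\cccc=\omega_2$.
\end{proof}

\section{Preliminaries about randomness}

We write $x\leq_Ty$ when $x$ is computable from $y$, and $x\oplus y$ for the join of $x$ and $y$. We say that $c\in 2^\omega$ is \emph{$w$-random} if it is Martin-L\"of random relative to the oracle $w$. Let $\mu$ be the coin-tossing measure. We will use only the following facts (see Chapter 6 in \cite{dh}).

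\begin{itemize}
\item[(R1)] The relation ``$c$ is $w$-random'' is arithmetical. For each $w$, the reals that are not $w$-random form a null $\Gd$ set with a code computable from $w$. If $v\leq_Tw$, then all $w$-random reals are $v$-random.
\item[(R2)] (Solovay) Let $\langle V_n:n\in\omega\rangle$ be a sequence of clopen sets that is computable from $w$ and satisfies $\sum_n\mu(V_n)<\infty$. Then a $w$-random real belongs to only finitely many $V_n$.
\item[(R3)] (van Lambalgen) If $c$ is $w$-random and $r$ is $(w\oplus c)$-random, then $c$ is $(w\oplus r)$-random.
\end{itemize}

A \emph{coloring} is a function $c:2^{<\omega}\longrightarrow 2$. We regard colorings as members of $2^\omega$ through a computable enumeration of $2^{<\omega}$. Given a partition $f$ and a coloring $c$, define
$$
F(f,c)=\{x\in 2^\omega: c(x\re f(n))=0\text{ for almost all }n\}.
$$
The next two lemmas show that, for random $c$, this set misses any point given in advance, but meets any perfect set given in advance, provided that $f$ grows fast enough.

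\begin{lemma}\label{miss}
Assume that $c$ is $w$-random, and that $w$ computes the partition $f$ and the point $x\in 2^\omega$. Then $x\notin F(f,c)$.
\end{lemma}

\begin{proof}
Let $V_k$ be the set of colorings $d$ such that $d(x\re f(n))=0$ whenever $k\leq n<2k$. This sequence of clopen sets is computable from $w$, and $\mu(V_k)=2^{-k}$. If $x\in F(f,c)$, then $c\in V_k$ for almost all $k$, which contradicts (R2).
\end{proof}

For a perfect tree $T\subseteq 2^{<\omega}$, let $[T]$ be its set of branches. Let $g_T(m)$ be the least $k\geq m$ such that every $s\in T\cap 2^m$ has at least $2m$ extensions in $T\cap 2^k$.

\begin{lemma}\label{meet}
Assume that $c$ is $w$-random, and that $w$ computes the partition $f$ and the perfect tree $T$. If $f$ outruns $g_T$, then $[T]\cap F(f,c)\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $V_n$ be the set of colorings $d$ for which there is $s\in T\cap 2^{f(n)}$ such that $d(t)=1$ for all extensions $t\in T\cap 2^{f(n+1)}$ of $s$. This sequence of clopen sets is computable from $w$. For almost all $n$, each $s\in T\cap 2^{f(n)}$ has at least $2f(n)$ such extensions, so
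$$
\mu(V_n)\leq 2^{f(n)}\cdot 2^{-2f(n)}\leq 2^{-n}.
$$
By (R2), there is $n_0$ such that $c\notin V_n$ for all $n\geq n_0$. Starting from any member of $T\cap 2^{f(n_0)}$, we can therefore build $x\in[T]$ such that $c(x\re f(n))=0$ for all $n>n_0$.
\end{proof}

The last lemma of this section is an instance of the effective Baire Category Theorem.

\begin{lemma}\label{baire}
Assume that $w$ computes an enumeration $\langle q_k:k\in\omega\rangle$ of a crowded set $R\subseteq 2^\omega$, and a sequence $\langle\langle g_k,d_k\rangle:k\in\omega\rangle$ of pairs consisting of a partition and a coloring. Let $F=\bigcup_kF(g_k,d_k)$. If $R\cap F=\varnothing$, then there is $x\in\cl(R)\setminus(R\cup F)$ such that $x\leq_Tw$.
\end{lemma}

\begin{proof}
After a computable reindexing, we can assume that each pair occurs infinitely often. We will construct finite sequences $t_k$, each of which is an initial segment of a member of $R$. Let $t_0=\varnothing$. Given $t_k$, search for $i,\ell,n\in\omega$ that satisfy the following conditions, and set $t_{k+1}=q_i\re\ell$.
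\begin{itemize}
\item $q_i\re\ell$ properly extends $t_k$ and is different from $q_k\re\ell$.
\item $n\geq k$, $g_k(n)\leq\ell$ and $d_k(q_i\re g_k(n))=1$.
\end{itemize}
The search terminates. Indeed, since $R$ is crowded, some $q_i\neq q_k$ extends $t_k$. Since $q_i\notin F(g_k,d_k)$, there is $n\geq k$ with $d_k(q_i\re g_k(n))=1$. Now any sufficiently large $\ell$ works.

The point $x=\bigcup_kt_k$ is computable from $w$ and belongs to $\cl(R)$. The first condition ensures that $x\notin R$. Since each pair occurs infinitely often, the second ensures that $x\notin F$.
\end{proof}

\section{A counterexample in the random model}

By a result of Cicho\'n, random forcing does not add a perfect set of random reals (Theorem 2.1 in \cite{bjj}). So the reals that are random over $\Ell$ already form an uncountable totally imperfect $\Pi^1_2$ set in the random model, as is also noted in \cite{schilhan}. However, that set is dense and meager in $2^\omega$, so it is not even Baire. To obtain a $\CB$ space, we will remove from $2^\omega$ only a sequence of increasingly random sets of the form $F(f,c)$.

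Throughout this section we assume the following.
\begin{equation}\tag{$\dagger$}
\text{Each real not in $\Ell[a]$ belongs to $\Ell[a][r]$ for some $r$ random over $\Ell[a]$.}
\end{equation}
This holds in every random model over $\Ell[a]$, because a name for a real involves only countably many coordinates. Since random forcing is $\omega^\omega$-bounding, $(\dagger)$ implies that $\Ell[a]$ is dominating. See \cite{bj} for these and other standard facts about random forcing.

Fix partitions $f_\alpha$ as in Lemma \ref{scale}. By recursion on $\alpha<\omega_1$, let $\langle u_\alpha,c_\alpha\rangle$ be the $<_a$-least pair in $\Ell[a]$, consisting of a real and a coloring, that satisfies the following conditions.
\begin{enumerate}
\item[(a)] $u_\alpha$ computes $f_\alpha$, every real in $\Ell_\alpha[a]$, and every $u_\beta$ for $\beta<\alpha$.
\item[(b)] If $\alpha>0$, then $u_\alpha$ computes some enumeration of $\{\langle f_\beta,c_\beta\rangle:\beta<\alpha\}$ indexed by $\omega$.
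\item[(c)] $c_\alpha$ is $u_\alpha$-random.
\end{enumerate}
Such a pair exists because $\alpha$ is countable in $\Ell[a]$. By (D1) and (R1), the function $\alpha\mapsto\langle u_\alpha,c_\alpha\rangle$ is $a$-definable.

The key point is that these colorings eventually look random to every real of the universe.

\begin{lemma}\label{key}
Let $z$ be a real. Then $c_\alpha$ is $(u_\alpha\oplus z)$-random for all large $\alpha$.
\end{lemma}

\begin{proof}
We can assume that $z\in 2^\omega$. If $z\in\Ell[a]$, then $z\leq_Tu_\alpha$ for all large $\alpha$, and (c) applies. Otherwise $z\in\Ell[a][r]$ for some $r\in 2^\omega$ that is random over $\Ell[a]$. Then $z=h(r)$ for a Borel function $h:2^\omega\longrightarrow 2^\omega$ coded in $\Ell[a]$. By Lusin's Theorem, applied in $\Ell[a]$, we can take $h$ to be continuous. Thus $z\leq_Tv\oplus r$ for some real $v\in\Ell[a]$.

Let $\alpha$ be such that $v\in\Ell_\alpha[a]$. Then $u_\alpha\oplus z\leq_Tu_\alpha\oplus r$ by (a). Since $u_\alpha\oplus c_\alpha\in\Ell[a]$, the real $r$ is $(u_\alpha\oplus c_\alpha)$-random by (R1). By (c) and (R3), the coloring $c_\alpha$ is $(u_\alpha\oplus r)$-random, and hence $(u_\alpha\oplus z)$-random.
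\end{proof}

\begin{proposition}\label{random}
Assume $(\dagger)$. Then
$$
X=2^\omega\setminus\bigcup_{\alpha<\omega_1}F(f_\alpha,c_\alpha)
$$
is a $\Pi^1_2(a)$ set that is crowded, totally imperfect and $\CB$. In particular, $X$ does not have the $\CBP$, and $(\star)$ holds.
\end{proposition}

\begin{proof}
The set $X$ is $\Pi^1_2(a)$ by (D2). By Lemma \ref{miss} it contains all computable points of $2^\omega$. So it is dense in $2^\omega$, hence crowded.

To see that $X$ is totally imperfect, let $T\subseteq 2^{<\omega}$ be a perfect tree. By Lemmas \ref{scale} and \ref{key}, there is $\alpha$ such that $f_\alpha$ outruns $g_T$ and $c_\alpha$ is $(u_\alpha\oplus T)$-random. Lemma \ref{meet} shows that $[T]$ meets $F(f_\alpha,c_\alpha)$. Thus $[T]\nsubseteq X$.

To see that $X$ is $\CB$, it suffices by the theorem of Hurewicz to show that no countable crowded $R\subseteq X$ is closed in $X$. Let $z$ be a real that codes an enumeration of $R$. By Lemma \ref{key}, there is $\delta>0$ such that $c_\alpha$ is $(u_\alpha\oplus z)$-random whenever $\delta\leq\alpha<\omega_1$. By (b), we can apply Lemma \ref{baire} with $w=u_\delta\oplus z$. This yields a point $x\in\cl(R)\setminus R$ such that $x\leq_Tu_\delta\oplus z$ and
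$$
x\notin F(f_\beta,c_\beta)\quad\text{for all }\beta<\delta.
$$
If $\alpha\geq\delta$, then $u_\alpha\oplus z$ computes both $f_\alpha$ and $x$ by (a), so $x\notin F(f_\alpha,c_\alpha)$ by Lemma \ref{miss}. Therefore $x\in X\cap\cl(R)\setminus R$.
\end{proof}

\section{The lack of a Solovay-type characterization}

The transcendence principles that occur in Solovay-type characterizations have the form
$$
\forall a\,\exists x\,\psi(a,x),
$$
where $\psi$ is $\Pi^1_2$. For instance, $\psi$ may say that $x\notin\Ell[a]$, that $x$ is unbounded, dominating, Cohen or random over $\Ell[a]$, that $x$ codes a null set covering all null sets coded in $\Ell[a]$, or that $x$ enumerates the reals of $\Ell[a]$. All these principles are $\Pi^1_4$ sentences. We will show that no such sentence is equivalent to the failure of $(\star)$.

The method is to transfer $\Pi^1_3$ statements from the random model to the Sacks model. This is in the spirit of the connection between quasi-generic reals and $\Sigma^1_3$-absoluteness studied by Ikegami \cite{ikegami}. The following known lemma, and the use of products of Cantor sets to study iterated Sacks forcing, can be found in the work of Ciesielski and Pawlikowski \cite{cp}.

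\begin{lemma}\label{cube}
Every closed $C\subseteq(2^\omega)^\omega$ of positive product measure contains a product $\prod_{n\in\omega}P_n$ of Cantor sets.
\end{lemma}

\begin{proof}
By a theorem of Eggleston \cite{eggleston}, each closed subset of $2^\omega\times(2^\omega)^\omega$ of positive measure contains a set $P\times H$, where $P$ is a Cantor set and $H$ is a closed set of positive measure. Starting from $H_0=C$, choose such sets with $P_n\times H_{n+1}\subseteq H_n$ for every $n$. Then $P_0\times\cdots\times P_n\times H_{n+1}\subseteq C$ for every $n$. So each point of $\prod_nP_n$ is a limit of points of $C$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\varphi(a,y)$ be a $\Sigma^1_2$ formula whose only parameter is the real $a$. Assume that $\forall y\,\varphi(a,y)$ holds, and that there is a random real over $\Ell[a]$. Then $\SSS_{\omega_2}$ forces $\forall y\,\varphi(a,y)$ over $\Ell[a]$.
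\end{lemma}

\begin{proof}
All objects below are chosen in $\Ell[a]$, except for the random point $r$. Fix $p\in\SSS_{\omega_2}$ and a name $\dot y$ for a member of $\omega^\omega$. We will find an extension of $p$ that forces $\varphi(a,\dot y)$.

For a perfect tree $T$, let $\eta_T:[T]\longrightarrow 2^\omega$ be the homeomorphism that records the directions taken by a branch at the successive splitting nodes. Given a condition $q$, a finite $E\subseteq\omega_2$ and $\sigma:E\longrightarrow 2^n$, let $q*\sigma$ be the condition obtained by restricting each $q(\xi)$, for $\xi\in E$, to the branches whose image under $\eta_{q(\xi)}$ extends $\sigma(\xi)$. The standard fusion argument (see \cite{bl}) gives $q\leq p$ and an increasing sequence of finite sets $E_n\subseteq\omega_2$, with infinite union $A$, such that $q*\sigma$ decides $\dot y(n)$ for all $n$ and all $\sigma:E_n\longrightarrow 2^n$.

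Define a continuous $g:(2^\omega)^A\longrightarrow\omega^\omega$ by letting $g(x)(n)$ be the value of $\dot y(n)$ decided by $q*\langle x_\xi\re n:\xi\in E_n\rangle$. For $\xi\in A$, let $\dot t_\xi$ be a name for the image of the $\xi$-th Sacks real under $\eta_{q(\xi)}$. Then
$$
q\Vdash\dot y=g(\langle\dot t_\xi:\xi\in A\rangle).
$$
Use an enumeration of $A$ to identify $(2^\omega)^A$ with $(2^\omega)^\omega$.

By assumption, there is a point $r\in(2^\omega)^\omega$ that is random over $\Ell[a]$, and $\varphi(a,g(r))$ holds. By Shoenfield absoluteness, it holds in $\Ell[a][r]$. So some Borel set $B$ of positive measure forces $\varphi(a,g(\dot r))$ in random forcing over $\Ell[a]$. Let $N$ be the transitive collapse of a countable elementary submodel of a sufficiently large $\mathsf{H}(\theta)^{\Ell[a]}$ that contains $a$ and codes for $g$ and $B$. The points that are random over $N$ form a Borel set of full measure, so there is a closed $C\subseteq B$ of positive measure that consists of such points.

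These properties of $C$ are $\bP^1_1$, so they persist in every extension of $\Ell[a]$. In any such extension, each $x\in C$ satisfies $N[x]\vDash\varphi(a,g(x))$. Hence it satisfies $\varphi(a,g(x))$, because $\Sigma^1_2$ formulas are upward absolute from transitive models.

By Lemma \ref{cube}, there are Cantor sets $P_\xi$ such that $\prod_{\xi\in A}P_\xi\subseteq C$. Define $q'\leq q$ by letting $q'(\xi)$ be a name for the tree of $\eta_{q(\xi)}^{-1}[P_\xi]$ if $\xi\in A$, and $q'(\xi)=q(\xi)$ otherwise. Then $q'$ forces that $\langle\dot t_\xi:\xi\in A\rangle\in C$. Therefore $q'\Vdash\varphi(a,\dot y)$.
\end{proof}

\begin{proposition}\label{nochar}
The statement $(\star)$ can be expressed by a $\Sigma^1_5$ sentence. If $\ZFC$ is consistent, then $(\star)$ is not equivalent in $\ZFC$ to any $\Sigma^1_4$ or $\Pi^1_4$ sentence.
\end{proposition}

\begin{proof}
By Lemma \ref{cofinal}, the statement $(\star)$ holds if and only if some real codes a $\bP^1_2$ set $Z\subseteq 2^\omega$ with the following properties.
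\begin{itemize}
\item $\Fin\subseteq Z$.
\item Every perfect tree has a branch outside $Z$.
\item For every countable crowded $R\subseteq Z$ there is a point in $Z\cap\cl(R)\setminus R$.
\end{itemize}
As properties of the code, these are $\Pi^1_2$, $\Pi^1_3$ and $\Pi^1_4$ respectively. This proves the first claim.

Suppose that $\ZFC$ proves $(\star)\leftrightarrow\exists a\,\forall y\,\varphi(a,y)$, where $\varphi$ is $\Sigma^1_2$. Work in the extension of $\Ell$ by $\omega_1$ random reals. By Proposition \ref{random}, there is a real $a$ such that $\forall y\,\varphi(a,y)$ holds. Since $a$ depends on only countably many coordinates, there is a random real over $\Ell[a]$. By Lemma \ref{transfer}, the Sacks model over $\Ell[a]$ satisfies $\forall y\,\varphi(a,y)$, so it satisfies $(\star)$. This contradicts Proposition \ref{sacks}.

Finally, suppose that $\ZFC$ proves $(\star)\leftrightarrow\forall a\,\exists x\,\psi(a,x)$, where $\psi$ is $\Pi^1_2$. By Theorem \ref{main}, every $\Ell[a]$ satisfies $(\star)$. So, for each real $a$, there is $x\in\Ell[a]$ such that $\psi(a,x)$ holds in $\Ell[a]$, and hence in the universe by Shoenfield absoluteness. Thus $\ZFC$ proves $(\star)$, which again contradicts Proposition \ref{sacks}.
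\end{proof}

Proposition \ref{nochar} does not exclude that $(\star)$ has a useful equivalent of higher complexity, and we have not found one. Theorem \ref{mainpi} and Lemma \ref{cofinal} give two necessary conditions, which suggests the following question.

\begin{question}
Assume that some $\Ell[a]$ is dominating, and that there is a totally imperfect $\bP^1_2$ set that is cofinal in the Turing degrees. Does $(\star)$ follow?
\end{question}

\begin{thebibliography}{99}

\bibitem{bjj} T. Bartoszy\'nski, H. Judah. Jumping with random reals. \emph{Ann. Pure Appl. Logic} 48 (1990), 197--213.

\bibitem{bj} T. Bartoszy\'nski, H. Judah. \emph{Set theory: on the structure of the real line.} A K Peters, 1995.

\bibitem{bl} J. E. Baumgartner, R. Laver. Iterated perfect-set forcing. \emph{Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{brendlelowe} J. Brendle, B. L\"owe. Solovay-type characterizations for forcing-algebras. \emph{J. Symbolic Logic} 64 (1999), 1307--1323.

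\bibitem{cp} K. Ciesielski, J. Pawlikowski. \emph{The Covering Property Axiom, CPA.} Cambridge University Press, 2004.

\bibitem{dh} R. G. Downey, D. R. Hirschfeldt. \emph{Algorithmic randomness and complexity.} Springer, 2010.

\bibitem{eggleston} H. G. Eggleston. Two measure properties of Cartesian product sets. \emph{Quart. J. Math.} 5 (1954), 108--115.

\bibitem{ikegami} D. Ikegami. Forcing absoluteness and regularity properties. \emph{Ann. Pure Appl. Logic} 161 (2010), 879--894.

\bibitem{jech} T. Jech. \emph{Set theory.} Third millennium edition. Springer, 2003.

\bibitem{kmz} K. Kunen, A. Medini, L. Zdomskyy. Seven characterizations of non-meager P-filters. \emph{Fund. Math.} 231 (2015), 189--208.

\bibitem{mz} A. Medini, L. Zdomskyy. Between Polish and completely Baire. \emph{Arch. Math. Logic} 54 (2015), 231--245. Numbering as in arXiv:1405.7899.

\bibitem{vanmill} J. van Mill. \emph{The infinite-dimensional topology of function spaces.} North-Holland, 2001.

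\bibitem{schilhan} J. Schilhan. $\Sigma^1_3$ sets in the Sacks model. arXiv:2506.15308.

\bibitem{ttt} F. D. Tall, S. Todorcevic, S. Tokg\"oz. The strength of Menger's conjecture. arXiv:2006.16000.

\bibitem{tz} F. D. Tall, L. Zdomskyy. Completely Baire spaces, Menger spaces, and projective sets. arXiv:1803.03458.

\end{thebibliography}

\end{document}
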